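\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\bar{\mathbb{F}}_p}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\QED}{\hfill $Q.E.D.$\medskip}

\title{\sc N\'eron--Severi lattices of K3 surfaces\\ with given height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\sc Abstract.} Let $k$ be an algebraically closed field of characteristic
$p>0$ and let $h$ be a positive integer. We determine the lattices which
occur as the N\'eron--Severi lattice of a K3 surface of height $h$ over $k$.
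There is no restriction on $p$, and $k=\Fb$ is allowed. The ranks which occur
over $\Fb$ were found by K.~Ito for $p\geq 5$.

\smallskip

Mathematics Subject Classification: 14J28, 14C22, 14F30, 14G17
\end{quote}

\section*{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$.
Two discrete invariants of a K3 surface $X$ over $k$ are its N\'eron--Severi
lattice $\NS(X)$, of rank $\rho$, and the height $h$ of its formal Brauer
group. We ask which pairs $(\NS(X),h)$ occur. We write $U$ for the hyperbolic
plane and $\Lambda=U^3\oplus E_8(-1)^2$ for the K3 lattice.

\smallskip

Over $\mathbb{C}$ the surjectivity of the period map shows that an even
lattice of signature $(1,\rho-1)$ occurs if and only if it has a primitive
embedding into $\Lambda$, see [Mo]. For $h=\infty$ the lattices were
determined by Artin [A1] and by Rudakov and Shafarevich [RS].

\smallskip

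For finite height one has $\rho\leq 22-2h$, see [AM], and Lieblich and Maulik
[LM] showed that $\NS(X)$ also occurs over $\mathbb{C}$. Over $\Fb$ the rank
is even, as a consequence of the Tate conjecture. In the other direction Ito
[I], building on Taelman [T], realized for $p\geq5$ every pair $(\rho,h)$
which these conditions allow over $\Fb$. He reduces K3 surfaces with complex
multiplication modulo $p$, and chooses the lattice so that good reduction can
be proved. Further results on good reduction, and on the existence of
isogenous K3 surfaces, are due to Bragg and Yang [BY].

\smallskip

Our main result is Theorem \ref{main}: {\it an even lattice $N$ of signature
$(1,\rho-1)$ is the N\'eron--Severi lattice of a K3 surface of finite height
$h$ over $k$ if and only if $N$ embeds primitively into $\Lambda$,
$N\otimes\Z_p$ embeds primitively into $U^{11-h}\otimes\Z_p$, and $\rho$ is
even in case $k=\Fb$.} Together with the supersingular case this gives all
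N\'eron--Severi lattices of K3 surfaces over every algebraically closed field
of positive characteristic. In Example \ref{ex2} we see that the condition at
$p$ excludes some lattices which occur over $\mathbb{C}$.

\smallskip

The construction has three steps.
\begin{itemize}
\item We enlarge $N$ to a lattice of the maximal rank $22-2h$ and realize
that lattice, see \ref{max}. For $h\geq2$ we do this by deforming a
supersingular surface.
\item We deform again, keeping $N$ and the height. The part of smallest slope
in the cohomology controls the tangent space of this family, and shows that
the generic lattice is $N$, see \ref{family}.
\item We specialize without enlarging the lattice. Over $\Fb$ this needs
information on the $\ell$-adic monodromy of the family. We obtain it from the
slopes of the surface found in the first step, see \ref{finite}.
\end{itemize}

In particular Morrison's existence theorem for small rank holds in every
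characteristic, see Corollary \ref{small}:

\smallskip

{\it Every even lattice of signature $(1,\rho-1)$ with $\rho\leq10$ is the
N\'eron--Severi lattice of an ordinary K3 surface in characteristic $p$. If
$\rho$ is even, the surface can be chosen over $\Fb$.}

\section{K3 surfaces of finite height}

We fix notation and prove that the conditions above are necessary. For
general facts on K3 surfaces we refer to [H] and [D1].

\subsection{Lattices.}\label{lat}
A \emph{lattice} over $\Z$ or $\Z_p$ is a free module of finite rank with a
non-degenerate symmetric bilinear form such that $\pair xx$ is divisible by
$2$ for all $x$. A lattice over $\Z$ is \emph{hyperbolic} if its signature is
$(1,\rho-1)$ for some $\rho\geq1$. An embedding is \emph{primitive} if its
cokernel has no torsion, and \emph{primitive at $\ell$} if its cokernel has no
$\ell$-torsion. We write $N_\ell=N\otimes\Z_\ell$, and $N(a)$ for $N$ with the
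form multiplied by $a$.

\smallskip

Let $A$ be the ring of integers of the unramified quadratic extension of
$\Q_p$, where $\pair xx$ is twice the norm of $x$. The following facts hold
for all $p$, including $p=2$, see [Kn].
\begin{itemize}
\item A unimodular $\Z_p$-lattice of rank $2n$ is isomorphic to $U_p^n$ or to
$U_p^{n-1}\oplus A$. The first case holds if and only if the determinant is
$(-1)^n$ modulo squares. The reduction of the quadratic form $\pair xx/2$
modulo $p$ also distinguishes the two cases.
\item (Witt's theorem.) An isometry between two primitive sublattices of a
unimodular $\Z_p$-lattice extends to an isometry of that lattice.
\end{itemize}
In particular $\Lambda_p\cong U_p^{11}$.

\begin{thm}\label{adm} {\bf Definition.} Let $h\geq1$ be an integer. A
hyperbolic lattice $N$ is \emph{$(p,h)$-admissible} if $h\leq 10$ and
\begin{itemize}
\item[\rm(a)] there is a primitive embedding $N\to\Lambda$,
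\item[\rm(b)] there is a primitive embedding $N_p\to U_p^{11-h}$.
\end{itemize}
\end{thm}

{\bf Remark.} Choose an embedding as in (a) and let $T=N^\perp$. By Witt's
theorem, (b) holds if and only if $T_p$ contains a sublattice isomorphic to
$U_p^h$.

\subsection{The slope decomposition.}\label{slope}
Let $X$ be a K3 surface over $k$, let $W=W(k)$, and let
$H=H^2_{\rm crys}(X/W)$. This is a free $W$-module of rank $22$ with a perfect
pairing and a Frobenius $F$, and $p^{-1}F$ is a semilinear isometry of
$H[1/p]$.

On $H/pH=H^2_{\rm dR}(X/k)$ we have the Hodge filtration
$\Fil^2\subset\Fil^1=(\Fil^2)^\perp$ and the conjugate filtration
$\Con_0\subset\Con_1$. In both cases the dimensions are $1$ and $21$. The space
\[
 \gr=\Fil^1/\Fil^2=H^1(X,\Omega^1_X)
\]
has dimension $20$ and carries a perfect pairing. The inverse Cartier operator
is an isomorphism
\[
 \gamma:\Frob^*\gr\longrightarrow\Con_1/\Con_0 .
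\]
By Mazur's theorem ([BO], 8.26), $\Fil^i$ is the image of $F^{-1}(p^iH)$, the
line $\Con_0$ is the image of $F(H)$, and $\gamma$ is induced by $p^{-1}F$.

\smallskip

Assume that $X$ has finite height $h$. The slopes of $H$ are $1-1/h$, $1$ and
$1+1/h$, with multiplicities $h$, $22-2h$ and $h$. The break points of the
Newton polygon lie on the Hodge polygon. Hence [K1], 1.6.1, gives a
decomposition according to the slopes:
\[
 H=H_-\oplus H_1\oplus H_+ .
\]
The summands $H_-$ and $H_+$ are isotropic, dual to each other, and orthogonal
to $H_1$. The operator $p^{-1}F$ is bijective on $H_1$. Therefore
\[
 L=\{x\in H\mid Fx=px\}
\]
is a free $\Z_p$-module of rank $22-2h$ with a perfect pairing, and
$L\otimes W=H_1$. Finally $H_-$ is the covariant Dieudonn\'e module of a formal
group of dimension one and height $h$. Such a group is unique over $k$, so
$H_-$ has a basis $e_1,\dots,e_h$ with
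\[
 Fe_i=pe_{i+1}\quad(i<h),\qquad Fe_h=e_1 .
\]
We denote by $\bar e_i$ the class of $e_i$ modulo $p$.

\begin{thm}\label{point} {\bf Lemma.} Let $X$ have finite height $h$.
\begin{itemize}
\item[\rm(i)] The Chern class $c_1:\NS(X)\otimes\Z_p\to L$ is a primitive
embedding. In particular $\rho\leq22-2h$.
\item[\rm(ii)] We have $\Con_0=k\bar e_1$ and $\bar e_h\notin\Fil^1$. For
$i<h$ we have $\bar e_i\in\Fil^1$, and $\gamma$ maps the class of $\bar e_i$
to the class of $\bar e_{i+1}$.
\item[\rm(iii)] The images in $\gr$ of $\bar e_1,\dots,\bar e_{h-1}$ and of a
basis of $\NS(X)$ are together linearly independent over $k$.
\end{itemize}
\end{thm}
{\bf Proof.} The map $\NS(X)/p\to H/pH$ is injective by [D1], 1.4, which gives
(i). Assertion (ii) follows from Mazur's theorem. If $Fx\in p^2H$, then the
components of $x$ in $H_-$ and $H_1$ are divisible by $p$. Hence
$\Fil^2\subset H_+/pH_+$. The vectors in (iii) lie in the reduction of
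$H_-\oplus H_1$, and they are independent there by (i). So they stay
independent modulo $\Fil^2$. \QED

\begin{thm}\label{nec} {\bf Proposition.} Let $X$ have finite height $h$. Then
$L\cong U_p^{11-h}$, and $\NS(X)$ is $(p,h)$-admissible.
\end{thm}
{\bf Proof.} We first recall the lifting argument of [LM], Section 4. In the
universal deformation over $W[[t_1,\dots,t_{20}]]$ a line bundle extends over
a locus given by one equation ([D1], 1.6). The linear part of this equation
modulo $p$ is given by the Chern class in $\gr$. By \ref{point}(iii) the locus
over which all of $\NS(X)$ extends is formally smooth over $W$. So there is a
projective lifting $\mathcal X/W$ whose geometric generic fiber has
N\'eron--Severi lattice $\NS(X)$. This proves (a). By \ref{point}(i) it remains
to identify $L$.

\smallskip

For $p=2$ we have to show that the pairing on $H$ is even. Let $M^i$ be the
$A_{\rm inf}$-cohomology of $\mathcal X$. The crystalline cohomology of $X$ has
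no torsion. By [BMS], Theorems 1.8 and 14.5, the modules $M^i$ are therefore
finite free, and
\[
 M^i\otimes_{A_{\rm inf}}W=H^i_{\rm crys}(X/W),\qquad
 M^i[1/\mu]=H^i_{\text{\'et}}(\mathcal X_{\bar K},\Z_p)\otimes A_{\rm inf}[1/\mu],
\]
compatibly with cup products. Here $K=W[1/p]$. Since $\Lambda$ is even, we have
$x\cup x\in 2M^4[1/\mu]$ for $x\in M^2$. The ring $A_{\rm inf}/2$ is a domain
in which $\mu\neq0$. Hence $x\cup x\in2M^4$. As $M^2\to H$ is surjective, the
pairing on $H$ is even.

\smallskip

Now let $p$ be arbitrary. We compute the crystalline discriminant in the sense
of Ogus [O1]. The determinant of
$H^2_{\text{\'et}}(\mathcal X_{\bar K},\Q_p(1))\cong\Lambda\otimes\Q_p$ is a
crystalline character of finite order. It is unramified, hence trivial. The
crystalline comparison theorem identifies this quadratic line with the
$\Q_p$-line in $\bigwedge^{22}H[1/p]$ fixed by $\bigwedge^{22}(p^{-1}F)$. So the
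latter has discriminant $\det\Lambda=-1$.

Let $f_1,\dots,f_h$ be the basis of $H_+$ dual to $e_1,\dots,e_h$. The element
\[
 \delta=e_1\wedge\dots\wedge e_h\wedge f_1\wedge\dots\wedge f_h
\]
does not change if we use any other basis of $H_-[1/p]$ and its dual basis.
Hence it is fixed by $\bigwedge^{2h}(p^{-1}F)$. Since
$\pair\delta\delta=(-1)^h$, we find $\det L=(-1)^{11-h}$ modulo squares in
$\Q_p^\times$. By \ref{lat} this means $L\cong U_p^{11-h}$. \QED

\subsection{The Tate conjecture and supersingular surfaces.}\label{ss}
The Tate conjecture for divisors holds for K3 surfaces over finitely generated
fields of characteristic $p$. We refer to [MP] for odd $p$, and to [KM] and
[IIK] for $p=2$. It implies that the Picard number is even over $\Fb$, and that
a K3 surface of infinite height has Picard number $22$, see [H], Chapter 17.

\smallskip

We use the following results of [A1] and [RS]. The N\'eron--Severi lattice $M$
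of a K3 surface of infinite height has determinant $-p^{2\sigma}$, where
$1\leq\sigma\leq10$. Its dual satisfies $pM^\vee\subset M$, and if $p=2$ then
$\pair xx\in\Z$ for all $x\in M^\vee$. A hyperbolic lattice of rank $22$ with
these properties is determined by $p$ and $\sigma$. The lattice with $\sigma=1$
belongs to a K3 surface over $\Fb$.

\begin{thm}\label{sigma} {\bf Lemma.} Let $M$ be as in \ref{ss}, and let
$1\leq h\leq10$. If $M_p$ contains $U_p^{11-h}$, then $\sigma\leq h-1$. In
particular $h\neq1$.
\end{thm}
{\bf Proof.} For $\ell\neq p$ we have $M_\ell\cong\Lambda_\ell$ by \ref{lat}.
The real Hasse invariants for the signatures $(1,21)$ and $(3,19)$ are
different. By the product formula, $M\otimes\Q_p$ and $\Lambda\otimes\Q_p$ have
different Hasse invariants. They have the same determinant, so $M\otimes\Q_p$
has Witt index $9$.

Write $M_p=U_p^{11-h}\oplus M'$. Since $M'$ has rank $2h$ and
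$pM^\vee\subset M$, we have $\sigma\leq h$. If $\sigma=h$, then $M'=M''(p)$
with $M''$ unimodular. For $p=2$ the form on $M''$ is even, by the condition on
$M^\vee$. By \ref{lat} the Witt index would then be at least
$(11-h)+(h-1)=10$. \QED

\section{The main result: N\'eron--Severi lattices}

\begin{thm}\label{main} {\bf Theorem.} Let $k$ be an algebraically closed field
of characteristic $p>0$. Let $N$ be a hyperbolic lattice of rank $\rho$, and
let $h\geq1$ be an integer. The following are equivalent:
\begin{itemize}
\item There is a K3 surface $X$ over $k$ of height $h$ with $\NS(X)\cong N$.
\item The lattice $N$ is $(p,h)$-admissible, and $\rho$ is even if $k=\Fb$.
\end{itemize}
\end{thm}

The first condition implies the second by \ref{nec} and \ref{ss}. In this
section we construct a family whose geometric generic fiber has the required
invariants. The proof is completed in \ref{end}.

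\begin{thm}\label{small} {\bf Corollary.} Let $N$ be a hyperbolic lattice of
rank $\rho$, and let $1\leq h\leq11-\rho$. If $k=\Fb$, assume that $\rho$ is
even. Then $N$ is the N\'eron--Severi lattice of a K3 surface of height $h$
over $k$.
\end{thm}
{\bf Proof.} Since $\rho\leq10$, condition (a) holds by [Mo], 2.9. Choose a
bilinear form $b$ on $N$ with $\pair xy=b(x,y)+b(y,x)$. Then
$x\mapsto(x,b(x,\cdot))$ embeds $N$ primitively into
$N\oplus{\rm Hom}(N,\Z)$ with its hyperbolic form, which is $U^\rho$. This
gives (b). \QED

\begin{thm}\label{pairs} {\bf Corollary.} Let $\rho$ and $h$ be positive
integers. There is a K3 surface over $k$ with Picard number $\rho$ and height
$h$ if and only if $\rho\leq22-2h$, and $\rho$ is even in case $k=\Fb$.
\end{thm}
{\bf Proof.} Let $\rho\leq22-2h$. By Lemma \ref{enlarge} below, the rank one
lattice $\langle2\rangle$ lies in a $(p,h)$-admissible lattice of rank $22-2h$.
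Apply the theorem to a primitive sublattice of rank $\rho$ which contains
$\langle2\rangle$. \QED

\subsection{Versal families.}\label{versal}
Let $X$ be a K3 surface over $\Fb$, and let $N\subset\NS(X)$ be a primitive
hyperbolic sublattice of rank $\rho$. Choose a primitive $\lambda\in N$ with
$\pair\lambda\lambda>0$. After moving $N$ by an isometry of $\NS(X)$ we may
assume that $\lambda$ is nef ([H], Chapter 8, Section 2). We always do so.

K3 surfaces with a primitive nef class of given positive degree form a
Deligne--Mumford stack of finite type, provided the total space of a family is
allowed to be an algebraic space, see [Mau] and [IIK]. The relative Picard
space of such a family is unramified. Hence the extensions of $\lambda$ to a
homomorphism from $N$ to the Picard space form a stack which is unramified over
the former one. Let $(S,s)$ be a connected \'etale chart of it at the point
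given by $X$, of finite type over $\Fb$, on which the classes of $N$ are
represented by line bundles. We call the family over $S$ a \emph{versal family}
for $(X,N)$. Let $\omega$ be a local generator of $\Fil^2$. The following
properties hold.
\begin{itemize}
\item[(V1)] The ring $\hat{\mathcal O}_{S,s}$ is the quotient of
$\Fb[[t_1,\dots,t_{20}]]$ by $\rho$ equations.
\item[(V2)] At each closed point, the Kodaira--Spencer map followed by
contraction with $\omega$ identifies the tangent space of $S$ with
$c_1(N)^\perp\subset\gr$. On a smooth subvariety this map is
$\partial\mapsto\nabla_\partial\omega$ modulo $\Fil^2$.
\item[(V3)] For $\ell\neq p$ and every geometric fiber $Y$, the embedding
$N\to\NS(Y)$ is primitive at $\ell$.
\item[(V4)] If $N\subset N_1\subset\NS(X)$ with $N_1$ primitive, then a versal
family for $(X,N_1)$ can be chosen which is induced by a pointed morphism to
$(S,s)$.
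\end{itemize}
The first two are the deformation theory of [D1]. For (V3) note that
primitivity at $\ell$ is equivalent to the injectivity of
$N/\ell\to H^2(Y,\mu_\ell)$, and that these groups form a locally constant
sheaf. For (V4) pull back the chart $S$ by the forgetful morphism.

\begin{thm}\label{orth} {\bf Lemma.} Let $Z\subset S$ be a smooth connected
locally closed subvariety with geometric generic fiber $Y$. Then the generic
tangent space of $Z$, regarded as a subspace of $H^1(Y,\Omega^1_Y)$, is
orthogonal to $c_1(\NS(Y))$.
\end{thm}
{\bf Proof.} The Picard scheme of a K3 surface over a field is \'etale. So a
line bundle on $Y$ extends over some non-empty \'etale $Z$-scheme. There its
Chern class $c$ is horizontal and lies in $\Fil^1$. Differentiating
$\pair\omega c=0$ gives $\pair{\nabla_\partial\omega}c=0$. \QED

The flag in the next proof is the one by which Ogus [O2] studies the height
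strata; compare also [GK].

\begin{thm}\label{family} {\bf Proposition.} In the situation of \ref{versal}
assume that $X$ has finite height $h$. After shrinking $S$ around $s$, the
points of height $h$ form a smooth connected closed subvariety $Z$ of dimension
$21-\rho-h$. The lattice $N$ is primitive in the N\'eron--Severi lattice of
every geometric fiber over $Z$. For the geometric generic fiber $Y$ over $Z$ we
have $\NS(Y)=N$.
\end{thm}
{\bf Proof.} By \ref{point}(iii), (V1) and (V2), the scheme $S$ is smooth of
dimension $20-\rho$ at $s$. We shrink $S$ so that it is smooth, all fibers have
height at most $h$, and $c_1:N\otimes\mathcal O_S\to\gr$ is injective on each
fiber. Then $N$ is primitive at $p$ in each fiber, hence primitive by (V3).
Below we shrink $S$ further without saying so.

The conjugate filtration and $\gamma$ exist in families and commute with base
change. The conjugate filtration is horizontal, and $\gamma$ is horizontal for
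the canonical connection on $\Frob^*\gr$, see [K2]. For $i=1,\dots,h$ we
construct smooth closed subvarieties $S=S_1\supset\dots\supset S_h$ through
$s$, and horizontal subbundles $E_i$ of rank $i$ of $H^2_{\rm dR}$ over $S_i$,
with the following properties, where $E_0=0$:
\begin{itemize}
\item Over $S_i$ we have $E_{i-1}\subset E_i$ and $E_{i-1}\subset\Fil^1$.
\item The fiber of $E_i$ at $s$ is spanned by $\bar e_1,\dots,\bar e_i$.
\item The tangent space $T_sS_i\subset\gr$ is the orthogonal complement of
$c_1(N)$ and $\bar e_1,\dots,\bar e_{i-1}$.
\end{itemize}
We begin with $E_1=\Con_0$. Let $i<h$, and let $e$ be a section of $E_i$ which
generates $E_i/E_{i-1}$ and has value $\bar e_i$ at $s$. We define
$S_{i+1}\subset S_i$ by the condition $E_i\subset\Fil^1$, that is, by the
equation $\pair\omega e=0$. It contains $s$ by \ref{point}(ii). Since $E_i$ is
horizontal and lies in $\Fil^1$ at $s$, we have for $\partial\in T_sS_i$:
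\[
 \partial\pair\omega e=\pair{\nabla_\partial\omega}{\bar e_i}.
\]
This linear form is not zero, by \ref{point}(iii). So $S_{i+1}$ is smooth at
$s$ with the stated tangent space. Again by \ref{point}(iii), over $S_{i+1}$
the bundle $E_i$ maps isomorphically onto a subbundle $E_i'\subset\gr$. We
define $E_{i+1}\subset\Con_1$ by
\[
 E_{i+1}/\Con_0=\gamma(\Frob^*E_i').
\]
It is horizontal, because the Frobenius pull-back of any subbundle is
horizontal. It contains $E_i$ by induction, and its fiber at $s$ is given by
\ref{point}(ii). This finishes the construction.

Let $t$ be a geometric point of $S$ of height $g\leq h$. We apply
\ref{point}(ii) to the fiber at $t$. By induction on $i\leq g$ we see that
$t\in S_i$, and that the fiber of $E_i$ at $t$ is spanned by the vectors
$\bar e_1,\dots,\bar e_i$ attached to $t$. If $g<h$ it follows that
$t\notin S_{g+1}$. Hence $Z=S_h$ is the locus of height $h$. Its dimension is
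$21-\rho-h$.

Over $Z$ the bundle $E_{h-1}$ is horizontal and orthogonal to $\omega$. So its
image in $\gr$ is orthogonal to the tangent bundle of $Z$. Let $\rho'$ be the
rank of $\NS(Y)$. From \ref{orth}, and from \ref{point}(iii) applied to $Y$, we
obtain
\[
 \dim Z\leq20-\rho'-(h-1).
\]
Therefore $\rho'\leq\rho$. Since $N$ is primitive, $\NS(Y)=N$. \QED

To apply this proposition we need one surface of height $h$ whose lattice
contains $N$ primitively. We look for it in maximal rank.

\begin{thm}\label{enlarge} {\bf Lemma.} A $(p,h)$-admissible lattice $N$ is a
primitive sublattice of a $(p,h)$-admissible lattice $N'$ of rank $22-2h$.
\end{thm}
{\bf Proof.} Embed $N$ primitively into $\Lambda$. Its orthogonal complement
$T$ has signature $(2,20-\rho)$, and $T_p$ contains $U_p^h$. Consider the
Grassmannian of subspaces of dimension $2h$ in $T\otimes\Q$. The real subspaces
of signature $(2,2h-2)$ form a non-empty open set. By \ref{lat}, so do the
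$p$-adic subspaces whose intersection with $T_p$ is isomorphic to $U_p^h$. By
weak approximation some rational subspace has both properties. Let $N'$ be its
orthogonal complement in $\Lambda$. Then $N'$ is hyperbolic and contains $N$
primitively, and $N'_p\cong U_p^{11-h}$ by Witt's theorem. \QED

\begin{thm}\label{max} {\bf Proposition.} Let $N$ be a $(p,h)$-admissible
lattice of rank $22-2h$. Then there is a K3 surface $X$ over $\Fb$ of height
$h$ with $\NS(X)\cong N$.
\end{thm}
{\bf Proof.} We have $N_p\cong U_p^{11-h}$. This lattice is unimodular, so every
embedding of $N$ into a lattice is primitive at $p$. Embed $N$ primitively into
$\Lambda$. Its orthogonal complement $T$ has signature $(2,2h-2)$, and
$T_p\cong U_p^h$.

\medskip

{\it The case $h\geq2$.} Over $\Q_p$ the spaces $U_p^2$ and $A\oplus A(p)$ have
the same determinant and different Hasse invariants. The same is true over
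$\mathbb R$ for the signatures $(2,2h-2)$ and $(0,2h)$. By the existence theorem
for quadratic forms with given local invariants, there is a negative definite
lattice $T'$ with
\[
 T'_\ell\cong T_\ell\quad(\ell\neq p),\qquad
 T'_p\cong U_p^{h-2}\oplus A\oplus A(p).
\]
At the primes $\ell\neq p$ we glue $N$ and $T'$ in the way in which $N$ and $T$
are glued in $\Lambda$. We obtain a hyperbolic lattice $M_0\supset N\oplus T'$
of rank $22$ which is unimodular away from $p$, equals $N_p\oplus T'_p$ at $p$,
and contains $N$ primitively. It has the properties listed in \ref{ss}, with
$\sigma=1$. Hence $M_0\cong\NS(X_0)$ for a supersingular K3 surface $X_0$ over
$\Fb$.

Let $(S,s)$ be the base of a versal family for $(X_0,N)$. We count equations as
in [A1], Section 7. The locus of height at least $h$ is locally defined by
$h-1$ equations, namely the coefficients of $x^p,\dots,x^{p^{h-1}}$ in the
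multiplication by $p$ on the formal Brauer group. Let $Z$ be an irreducible
component of this locus through $s$, with its reduced structure. By (V1),
\[
 \dim Z\geq20-(22-2h)-(h-1)=h-1 .
\]
Suppose that the geometric generic fiber $Y$ over $Z$ has infinite height, and
let $-p^{2\sigma}$ be the determinant of $\NS(Y)$. Then $\NS(Y)$ spans a
submodule of colength $\sigma$ in the crystalline cohomology of $Y$. So it spans
a subspace of $\Fil^1$ of dimension at least $22-\sigma$, and a subspace of
$\gr$ of dimension at least $21-\sigma$. We apply \ref{orth} to the smooth locus
of $Z$, and then \ref{sigma}. This gives
\[
 \dim Z\leq\sigma-1\leq h-2,
\]
a contradiction.

Hence $Z$ has a closed point whose fiber $X$ has finite height $g\geq h$. The
rank of $\NS(X)$ is at least $22-2h$ and at most $22-2g$. So $g=h$, and $N$ has
finite index in $\NS(X)$. By (V3) we get $\NS(X)=N$.

\medskip

{\it The case $h=1$.} Here $T$ is positive definite of rank $2$, and $p$ splits
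in $\Q(\sqrt{-\det T})$. By [SM] there are elliptic curves $C_1$ and $C_2$ with
complex multiplication by orders in this field such that $T$ is the
transcendental lattice of $C_1\times C_2$. Let $j_1$ and $j_2$ be their
invariants. Inose's elliptic K3 surface
\begin{equation}\label{inose}
\begin{gathered}
 y^2=x^3-3\alpha x+t+t^{-1}-2\beta,\\
 \alpha^3=\frac{j_1j_2}{1728^2},\qquad
 \beta^2=\Bigl(1-\frac{j_1}{1728}\Bigr)\Bigl(1-\frac{j_2}{1728}\Bigr),
\end{gathered}
\end{equation}
has transcendental lattice $T$ for any choice of $\alpha$ and $\beta$, see [S].
The primitive embedding of $T$ into $\Lambda$ is unique up to isometry ([N],
1.14.4). So the N\'eron--Severi lattice of this surface is $N$.

We show that it has potentially good reduction at a place above $p$. For
$p\geq5$ this is known, see [Mat]. We work over a sufficiently large finite
extension $R$ of $W(\Fb)$.

If $p\geq5$, then $\alpha,\beta\in R$. We take the Weierstrass model
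\[
 y^2=x^3-3\alpha t^4x+t^5(t^2-2\beta t+1)
\]
over $\mathbb P^1_R$. Up to a unit its discriminant is
$t^{10}\bigl((t^2-2\beta t+1)^2-4\alpha^3t^2\bigr)$.

Let $p\leq3$. The curves $C_i$ have ordinary reduction because $p$ is split.
Hence $j_1$ and $j_2$ are units. Choose $u$ with $u^4=1/(144\alpha)$ and set
$c=u^6$. Then $c^2=1/(j_1j_2)$, so $c$ is a unit. Since $p$ divides $432$,
Hensel's lemma gives $b\in R$ with
\[
 b+432b^2=-\frac1{j_1}-\frac1{j_2}+\frac{1728}{j_1j_2}.
\]
Then $(1+864b)^2=(1728\beta c)^2$. We choose the sign of $\beta$ so that
$1+864b=-1728\beta c$. In (\ref{inose}) we replace $x$ by $u^{-2}(x+1/12)$ and
$y$ by $u^{-3}(y+x/2)$, and obtain $y^2+xy=x^3+c(t+t^{-1})+b$. We take the model
\[
 y^2+txy=x^3+t^5(ct^2+bt+c).
\]
On the special fiber its discriminant is $-t^{11}(ct^2+bt+c)$.

In both cases, and on both fibers, the discriminant is a non-zero section of
$\mathcal O(24)$ all of whose zeros have order less than $12$. So both fibers
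are minimal Weierstrass models. They have only rational double points, and their
minimal resolutions are K3 surfaces. By [A2] there is a simultaneous resolution
after a finite extension of $R$. Let $X$ be its special fiber. Specialization
gives an embedding $N\to\NS(X)$, which is primitive by the argument for (V3). By
\ref{sigma} the height of $X$ is finite. Since $N$ has rank $20$, it follows from
\ref{point}(i) that the height is $1$ and that $\NS(X)=N$. \QED

\section{Specialization results}

Let $N$ be a $(p,h)$-admissible lattice of rank $\rho$. By \ref{enlarge} and
\ref{max} there is a K3 surface $X$ over $\Fb$ of height $h$ and Picard number
$22-2h$ such that $N$ is a primitive sublattice of $\NS(X)$. Throughout this
section $(Z,s)$ is the base of the family which \ref{family} attaches to
$(X,N)$. All its fibers have height $h$ and contain $N$ primitively. It remains
to find a fiber of Picard number $\rho$ which is defined over the given field.

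\begin{thm}\label{finite} {\bf Proposition.} If $\rho$ is even, then some fiber
over a point of $Z(\Fb)$ has Picard number $\rho$.
\end{thm}

As in the work of Charles [C] over number fields, we look for an element of the
monodromy group which has no root of unity as an eigenvalue on the orthogonal
complement of $N$. The proof is given after two lemmas.

\smallskip

Choose a finite field $\F_q$ over which $Z$, $s$, the family, its classes in $N$,
and all classes in $\NS(X)$ are defined. Fix a prime $\ell\neq p$. Let $V$ be the
orthogonal complement of $N$ in $\NS(X)\otimes\Q$. It is negative definite of
dimension $22-2h-\rho$. We set $V_\ell=V\otimes\Q_\ell$. There is an orthogonal
decomposition
\[
 H^2(X,\Q_\ell(1))=(N\otimes\Q_\ell)\oplus V_\ell\oplus P,\qquad\dim P=2h .
\]
The fundamental group of the model of $Z$ over $\F_q$ acts on $V_\ell\oplus P$.
Let $\Pi$ be its image. Let $\g\subset\so(V_\ell\oplus P)$ be the Lie algebra of
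the Zariski closure of the image of the geometric fundamental group.

The geometric Frobenius $\varphi\in\Pi$ at $s$ is the identity on $V_\ell$. Its
eigenvalues on $P$ are algebraic numbers. Fix a $p$-adic valuation on $\bar\Q$
for which $q$ has value $1$. The $\ell$-adic and the crystalline characteristic
polynomials agree, and $\NS(X)$ accounts for the whole part of slope $1$.
Therefore:
\begin{equation}\label{val}
 \mbox{\it every eigenvalue of $\varphi$ on $P$ has valuation $1/h$ or $-1/h$.}
\end{equation}
We identify an orthogonal Lie algebra with the second exterior power by the rule
$(x\wedge y)(z)=\pair yzx-\pair xzy$.

\begin{thm}\label{wedge} {\bf Lemma.} For every non-zero $v\in V$ there is
$w\in P$ with $\pair ww\neq0$ and $v\wedge w\in\g$.
\end{thm}
{\bf Proof.} Let $N_v$ be the orthogonal complement of $v$ in $\NS(X)$. It is
primitive and contains $N$. Let $Z_v$ be the base of the family which
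\ref{family} attaches to $(X,N_v)$. By (V4) we may assume that this family is
induced by a pointed morphism $Z_v\to Z$. So the Lie algebra $\g_v$ of its
geometric monodromy group is contained in $\g$. It annihilates $N_v$, and hence
\[
 \g_v\subset\so(\Q_\ell v\oplus P)=\so(P)\oplus(v\wedge P).
\]
By Deligne's theorem $\g_v$ is semisimple, see [D2], 1.3.9 and 3.4.1.

The pointed family over $Z_v$ is defined over some $\F_{q^n}$. Then $\varphi^n$
normalizes $\g_v$. By (\ref{val}) the eigenvalues of $\varphi^n$ on
$\so(P)=\bigwedge^2P$ have valuation $0$ or $\pm2n/h$. Those on $v\wedge P$ have
valuation $\pm n/h$. So the two summands have no eigenvalue in common, and
\[
 \g_v=(\g_v\cap\so(P))\oplus(v\wedge B)
\]
for a subspace $B\subset P$.

Suppose that $B=0$. Then $v$ is fixed by an open subgroup of the geometric
fundamental group of $Z_v$. It is also fixed by $\varphi^n$, hence by an open
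subgroup of the arithmetic fundamental group. By the Tate conjecture, $v$ lies in
the span of the N\'eron--Severi lattice of the geometric generic fiber over
$Z_v$. This lattice is $N_v$ by \ref{family}, which contradicts $\pair vv\neq0$.
Hence $B\neq0$.

The trace form is non-degenerate on the semisimple Lie algebra $\g_v$. The
subspaces $\so(P)$ and $v\wedge P$ are orthogonal for this form, and
\[
 {\rm tr}\bigl((v\wedge w)(v\wedge w')\bigr)=-2\pair vv\pair w{w'} .
\]
So the pairing is non-degenerate on $B$, and $B$ contains a vector $w$ with
$\pair ww\neq0$. \QED

\begin{thm}\label{onto} {\bf Lemma.} The projection
$\g\cap(\so(V_\ell)\oplus\so(P))\to\so(V_\ell)$ is surjective.
\end{thm}
{\bf Proof.} If not, there is a non-zero alternating form $\theta$ on $V_\ell$
which, as a linear form on $\bigwedge^2V_\ell$, vanishes on the image. Since $V$
is Zariski dense in $V_\ell$, we find $v_0,\dots,v_{2h}\in V$ with
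$\theta(v_i,v_j)\neq0$ for all $i\neq j$. Choose $w_i\in P$ for $v_i$ as in
\ref{wedge}. Then $\g$ contains
\[
 [v_i\wedge w_i,\,v_j\wedge w_j]
 =-\pair{w_i}{w_j}\,v_i\wedge v_j-\pair{v_i}{v_j}\,w_i\wedge w_j .
\]
Hence $\pair{w_i}{w_j}=0$ for $i\neq j$. We have found $2h+1$ pairwise orthogonal
non-isotropic vectors in $P$. This is impossible, because $\dim P=2h$. \QED

{\bf Proof} of Proposition \ref{finite}. If $V=0$ we take the point $s$. Assume
that $V\neq0$. Only finitely many roots of unity have degree at most $22$ over
$\Q_\ell$. Let $m$ be a common multiple of their orders. For an automorphism $g$
of $V_\ell\oplus P$ we set
\[
 D(g)=\det(g^m-1).
\]
Then $D(g)\neq0$ if and only if no eigenvalue of $g$ is a root of unity.

Since $\rho$ is even, so is $\dim V$. Hence $\so(V_\ell)$ contains an invertible
endomorphism. By \ref{onto} there is $\xi\in\g$ which preserves $V_\ell$ and $P$
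and is invertible on $V_\ell$. For small $a\in\Q_\ell$ with $a\neq0$, the element
\[
 g=\exp(a\xi)\,\varphi
\]
lies in the Zariski closure of $\Pi$. On $V_\ell$ we have $g^m=\exp(ma\xi)$,
which has no eigenvalue $1$. On $P$ the endomorphism $g^m-1$ is close to
$\varphi^m-1$, which is invertible by (\ref{val}). So $D(g)\neq0$.

It follows that $D$ is non-zero on a non-empty open subset of $\Pi$ which is
stable under conjugation. By Chebotarev's theorem this subset contains the
Frobenius of a closed point. Let $Y$ be the geometric fiber at that point. A
power of Frobenius fixes $\NS(Y)$, and it fixes no non-zero vector orthogonal to
$N$. So $\NS(Y)$ has rank $\rho$. \QED

\subsection{End of the proof of Theorem \ref{main}.}\label{end}
Let $\rho$ be even. The fiber found in \ref{finite} has height $h$. Its
N\'eron--Severi lattice is $N$, because $N$ is primitive in it. Neither invariant
changes under base extension from $\Fb$ to $k$.

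\smallskip

Let $\rho$ be odd. Then $k\neq\Fb$, so $k$ contains an algebraic closure of the
rational function field $\F_q(z)$. We use the following theorem of Ambrosi [Am].
{\it Consider a smooth proper family over a smooth geometrically connected
variety over an infinite finitely generated field of characteristic $p$. Then
the geometric fiber at some closed point has the same Picard number as the
geometric generic fiber.} Our family is projective over a dense open subset of
$Z$, which we may take to be defined over $\F_q$. We apply the theorem to the
base change of this open subset to $\F_q(z)$. By \ref{family} we obtain a K3
surface over $k$ of height $h$ and Picard number $\rho$, whose N\'eron--Severi
lattice contains $N$ primitively. So this lattice is $N$. \QED

{\bf Remark.} The proof gives no bound for the finite field over which the
surface of \ref{finite} is defined.

\section{Examples}

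In this section $N$ is a hyperbolic lattice of rank $\rho$ which occurs over
$\mathbb C$. If $k=\Fb$ we assume that $\rho$ is even. Then only condition (b) of
\ref{adm} has to be checked.

\begin{thm}\label{ex1} {\bf Example.} Let $p$ be odd. Let $r$ be the dimension of
the radical of $N/pN$, and let $\bar N$ be the quotient of $N/pN$ by its radical.
Then $N$ occurs over $k$ with height $h$ if and only if
\begin{itemize}
\item $\rho+r+2h<22$, or
\item $\rho+r+2h=22$, and $\bar N$ is a sum of hyperbolic planes.
\end{itemize}
\end{thm}

Indeed, by Hensel's lemma (b) holds if and only if there is an injective
isometric map $N/pN\to U^{11-h}\otimes\F_p$. By Witt's theorem over $\F_p$ this
means that $U^{11-h}\otimes\F_p$ contains the non-degenerate space
$\bar N\oplus(U^r\otimes\F_p)$, which has dimension $\rho+r$. A non-degenerate
quadratic space over $\F_p$ contains every non-degenerate space of smaller
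dimension. This gives the two cases.

\begin{thm}\label{ex2} {\bf Example.} Let $N=M(p)$ for a hyperbolic lattice $M$.
Then $N$ occurs over $k$ with height $h$ if and only if $\rho+h\leq11$. In
particular, for every $p$ there is a lattice of rank $11$ which occurs over
$\mathbb C$ and does not occur in characteristic $p$.
\end{thm}

The quadratic form vanishes on $N/pN$, and a subspace of $U^{11-h}\otimes\F_p$ on
which it vanishes has dimension at most $11-h$. So the inequality is necessary.
It is sufficient by \ref{small}. Every hyperbolic lattice of rank $11$ occurs over
$\mathbb C$, see [Mo], 2.11. This gives the last assertion, and shows that the
bound in \ref{small} cannot be improved.

\smallskip

For instance the lattice $U(2)\oplus E_8(-2)$, which belongs to the K3 cover of a
very general complex Enriques surface, occurs in characteristic $2$ for ordinary
K3 surfaces only. In odd characteristic it occurs exactly for the heights
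$1,\dots,6$, by \ref{ex1}.

\begin{thm}\label{ex3} {\bf Example.} A hyperbolic lattice $N$ of rank $2$ occurs
over $\Fb$ with each of the heights $1,\dots,9$. It occurs with height $10$ if and
only if $-\det N$ is the square of a unit of $\Z_p$.
\end{thm}

The first assertion is a case of \ref{small}. For $h=10$ condition (b) says that
$N_p\cong U_p$, and we apply \ref{lat}.

\end{document}
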